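\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Abelian subalgebras of a $C^*$-algebra]{Recovering the Jordan structure of a $C^*$-algebra from its abelian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CC(A)$ be the poset of unital abelian $C^*$-subalgebras of a unital $C^*$-algebra $A$. We show that every order-isomorphism $\CC(A)\to\CC(B)$ is implemented by a Jordan $*$-isomorphism if, and only if, $A$ has no non-zero $2$-homogeneous ideal. With no restriction on ideals, separable unital $C^*$-algebras with isomorphic posets are Jordan $*$-isomorphic, and this fails without separability. These results extend the theorems of D\"oring and Harding for von Neumann algebras and of Hamhalter for $AW^*$-algebras, and answer a question of D\"oring and Harding.
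\end{abstract}

\maketitle

\section{Introduction}

Does the way in which the abelian subalgebras of a $C^*$-algebra lie inside one another determine its Jordan structure? For a unital $C^*$-algebra $A$, let $\CC(A)$ be the set of abelian $C^*$-subalgebras containing the unit, ordered by inclusion. A Jordan $*$-isomorphism $F:A\to B$ gives an order-isomorphism $C\mapsto F[C]$ from $\CC(A)$ to $\CC(B)$, which we say is \emph{implemented} by $F$. D\"oring and Harding \cite{DH}, working with weakly closed subalgebras, proved that every order-isomorphism arises in this way for von Neumann algebras without type $I_2$ summands. They asked whether the Jordan structure of a $C^*$-algebra is determined by its poset.

For abelian algebras the answer is yes, by a result of Mendivil \cite{Mendivil}. For general $A$, Hamhalter \cite{Ham11} showed that each order-isomorphism comes from a bijection of self-adjoint parts that preserves sums and products of \emph{commuting} elements. The problem is then to prove that this bijection is additive. For von Neumann algebras one uses Dye's theorem \cite{Dye} on projection lattices, but a $C^*$-algebra may have no non-trivial projections.

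We solve this problem without using projections. Call a closed ideal \emph{$2$-homogeneous} if all its irreducible representations have dimension $2$. A von Neumann algebra has a non-zero ideal of this kind exactly when it has a type $I_2$ summand.

\begin{maintheorem}
Let $A,B$ be unital $C^*$-algebras.
\begin{enumerate}
\item If $A$ has no non-zero $2$-homogeneous ideal, every order-isomorphism $\CC(A)\to\CC(B)$ is implemented by a Jordan $*$-isomorphism, which is unique unless $A\cong\C\oplus\C$. If $A$ has such an ideal, some order-automorphism of $\CC(A)$ is not so implemented.
\item If $A$ and $B$ are separable, then $\CC(A)\cong\CC(B)$ if, and only if, $A$ and $B$ are Jordan $*$-isomorphic.
\item There are continuum many non-separable unital $C^*$-algebras with isomorphic posets, no two of which are Jordan $*$-isomorphic.
\end{enumerate}
\end{maintheorem}

In the topos approach to quantum theory, $\CC(A)$ is the poset of classical contexts of a system with algebra of observables $A$; see the survey \cite{Heunen}. Part (1) identifies the systems for which every symmetry of the contexts is a symmetry of the observables. They include all simple unital $C^*$-algebras other than $M_2(\C)$.

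The closest earlier results are Hamhalter's. He obtained the first assertion of (1) for von Neumann algebras in \cite{Ham11} and for $AW^*$-algebras in \cite{Ham15}; see also \cite{LL}. Lindenhovius \cite{Lind} showed that finite-dimensional $C^*$-algebras are determined by their posets. Ding and Ng \cite{DN} proved a Dye theorem for $C^*$-algebras with no quotient $M_2(\C)$, starting from different data, namely the closed projections in the bidual. The idea of composing with states to derive Dye's theorem from a Gleason theorem is due to Bunce and Wright \cite{BW}. We follow it, but do not need the resulting quasi-states to be linear. We show only that a quasi-state concentrated near a suitable pure state is close to that state.

\section{Preliminaries}

Throughout, $A$ and $B$ are unital $C^*$-algebras, $A_\sa$ is the self-adjoint part of $A$, and ideals are closed and two-sided. An \emph{effect} is an element $a$ with $0\le a\le 1$. A \emph{Jordan $*$-homomorphism} is a linear map preserving $*$ and the product $\frac12(ab+ba)$. We identify it with its restriction to self-adjoint parts, a real-linear map preserving squares. Jordan $*$-isomorphisms are unital and isometric, and they preserve commutativity and the product $aba$.

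\begin{definition}
Let $\varphi:A_\sa\to B_\sa$ be a bijection. We say $\varphi$ \emph{preserves functional calculus} if $\varphi(f(a))=f(\varphi(a))$ for all $a\in A_\sa$ and all continuous $f:\R\to\R$. We say $\varphi$ is a \emph{quasi-Jordan isomorphism} if each of $\varphi,\varphi^{-1}$ agrees with a unital $*$-homomorphism on the self-adjoint part of every unital abelian $C^*$-subalgebra.
\end{definition}

Quasi-Jordan isomorphisms preserve functional calculus. If $\varphi$ preserves functional calculus, so does $\varphi^{-1}$, and $\varphi$ gives a $*$-isomorphism $C^*(1,a)\to C^*(1,\varphi(a))$ for each $a\in A_\sa$. In particular $\varphi$ preserves real multiples, squares, positivity and norms. A quasi-Jordan isomorphism induces the order-isomorphism $C\mapsto\varphi[C_\sa]+i\varphi[C_\sa]$. The converse is \cite[Theorem~3.4]{Ham11}, which is also proved in \cite{LL}.

\begin{theorem}[Hamhalter]\label{thm:ham}
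Every order-isomorphism $\CC(A)\to\CC(B)$ is induced by a quasi-Jordan isomorphism. This is unique if $A$ is isomorphic to neither $\C\oplus\C$ nor $M_2(\C)$.
\end{theorem}

\begin{definition}
A \emph{quasi-state} on $A$ is a map $\rho:A_\sa\to\R$ that agrees with a state on $C^*(1,a)_\sa$ for each $a\in A_\sa$.
\end{definition}

Quasi-states in this sense need not be linear, even when $A$ is abelian \cite{Aarnes}. Positive elements $a,b$ with $ab=0$ both lie in $C^*(a-b)$. So for a quasi-state $\rho$ and effects $a,b$,
\begin{equation}\label{eq:qs}
\begin{aligned}
ab=0\ &\Longrightarrow\ \rho(a)+\rho(b)=\rho(a+b)\le1,\\
ba=a\ &\Longrightarrow\ \rho(a)\le\rho(b),
\end{aligned}
\end{equation}
the second line being the first applied to $a$ and $1-b$. We collect four classical results.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Gleason \cite{Gleason}.)} A non-negative function on the unit sphere of $\C^3$ with the same sum over every orthonormal basis has the form $\alpha\mapsto\langle S\alpha,\alpha\rangle$ for a positive matrix $S$.
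\item[(b)] \emph{(Kadison transitivity \cite{KR}.)} If $A$ acts irreducibly on $H$, then each bounded, self-adjoint or unitary operator on $H$ agrees on any given finite-dimensional subspace with an element of $A$ of the same kind.
\item[(c)] \emph{(Excision \cite[Proposition~2.2]{AAP}.)} If $\omega$ is a pure state of $A$, $\mathcal F\subseteq A$ is finite and $\delta>0$, there is an effect $e$ with $\omega(e)=1$ and $\|e(x-\omega(x))e\|<\delta$ for all $x\in\mathcal F$.
\item[(d)] \emph{(Herstein \cite{Herstein}.)} A Jordan $*$-homomorphism onto a prime $C^*$-algebra is a $*$-homomorphism or a $*$-antihomomorphism.
\end{enumerate}
\end{theorem}

Let $I(A)$ be the intersection of the kernels of the irreducible representations of dimension at least $3$, and $K(A)$ the intersection of the kernels of the characters. An empty intersection is $A$. Then $T(A)=I(A)\cap K(A)$ is the largest $2$-homogeneous ideal of $A$.

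Let $X(A)$ be the space of classes of $2$-dimensional irreducible representations, with the hull-kernel topology, and let $Y(A)$ be the closed set of those vanishing on $I(A)$. For $x\in X(A)$ write $a\mapsto a(x)$ for the corresponding quotient map onto $A_x\cong M_2(\C)$. The structure theorem for homogeneous $C^*$-algebras \cite{Fell}, applied to the image of $K(A)$ in $\prod_xA_x$, gives the following.

\begin{proposition}\label{prop:bundle}
The space $X(A)$ is locally compact Hausdorff, and second countable if $A$ is separable. The algebras $A_x$ form a locally trivial bundle, of which each $a\in A$ gives a continuous section. The sections given by $K(A)$ are exactly the continuous sections vanishing at infinity, and $T(A)$ is mapped bijectively onto those among them that vanish on $Y(A)$.
\end{proposition}

We have $(A_x)_\sa=\R1\oplus E_x$, where $E_x$ consists of the elements of trace zero. With the operator norm, $E_x$ is a $3$-dimensional Euclidean space whose unit vectors are the non-scalar self-adjoint unitaries. Jordan isomorphisms between such algebras are the unital extensions of orthogonal maps between these spaces.

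Two topological results are needed, and only for part (2) of our theorem. A map $\theta$ between spheres is \emph{odd} if $\theta(-v)=-\theta(v)$.

\begin{theorem}\label{thm:top}\leavevmode
\begin{enumerate}
\item[(a)] The group $O(3)$ is a strong deformation retract of the group of odd homeomorphisms of $S^2$, with the uniform topology.
\item[(b)] \emph{(Hurewicz \cite{Hurewicz}.)} A fibre bundle over a metrizable base has the homotopy lifting property, and the lift can be chosen stationary at each point where the given homotopy is stationary.
\end{enumerate}
\end{theorem}

Part (a) follows from Dobbins \cite[Theorem~1.1]{Dobbins}, whose strong deformation retraction of the full homeomorphism group onto $O(3)$ commutes with composition by the antipodal map on either side, and so preserves oddness. The homotopy groups involved were computed earlier by Hamstrom \cite{Hamstrom}. For general facts on $C^*$-algebras we refer to \cite{KR,Pedersen}.

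\section{Main results}

Until the end of Proposition~\ref{prop:local} we fix an irreducible representation of $A$ on a Hilbert space $H$ with $\dim H\ge3$, and a unit vector $\xi\in H$. We write $a\xi$ for the action and put $\omega(a)=\langle a\xi,\xi\rangle$. An effect $d$ has $\omega(d)=1$ exactly when $d\xi=\xi$.

\begin{definition}
A \emph{neighbourhood} is a hereditary $C^*$-subalgebra $D\subseteq A$ containing an effect that fixes $\xi$. A quasi-state $\rho$ is \emph{concentrated on} $D$ if $\rho(h)=1$ for some effect $h\in D$.
\end{definition}

A quasi-state concentrated on a neighbourhood is concentrated on every larger one. So finitely many requirements on such quasi-states can be met by shrinking the neighbourhood repeatedly.

\begin{lemma}\label{lem:excise}
Let $D$ be a neighbourhood, let $\mathcal F\subseteq A$ and $W\subseteq\xi^\perp$ be finite, and let $\delta>0$. There are an effect $e\in D$ and a neighbourhood $D'\subseteq D$ such that $ed=d=de$ for $d\in D'$, $e\xi=\xi$, $e$ annihilates $W$, and $\|e(x-\omega(x))e\|<\delta$ for $x\in\mathcal F$.
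\end{lemma}

\begin{proof}
Take an effect $d\in D$ fixing $\xi$. Then $dW\subseteq\xi^\perp$, so transitivity and functional calculus give an effect $k$ that fixes $\xi$ and annihilates $dW$. Replacing $d$ by $dkd$, we may assume $d$ annihilates $W$. As $\omega$ vanishes on $d(x-\omega(x))d$, excision gives an effect $e_0$ fixing $\xi$ with $\|e_0d(x-\omega(x))de_0\|<\delta/4$ for $x\in\mathcal F$. The effect $e_1=de_0^2d\in D$ fixes $\xi$, annihilates $W$, and has $\|e_1(x-\omega(x))e_1\|<\delta/4$. Let $e=\min(2e_1,1)$, which is $e_1g(e_1)$ for a continuous $g$ with $0\le g\le2$. Let $D'$ be the hereditary subalgebra generated by $(2e_1-1)_+$.
\end{proof}

The next two lemmas take the place of joins and orthocomplements of projections.

\begin{lemma}\label{lem:unit}
Let $u_1,\dots,u_n\in A$ with $u_1\xi,\dots,u_n\xi$ linearly independent, and let $\zeta\in H$ be orthogonal to these vectors. For each neighbourhood $D$ there are a neighbourhood $D'\subseteq D$ and an effect $r\in\sum_{i,j}u_iDu_j^*$ with $r\zeta=0$ and $ru_id=u_id$ for all $i$ and all $d\in D'$.
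\end{lemma}

\begin{proof}
The Gram matrix $G=[\omega(u_i^*u_j)]$ is positive and invertible. Apply Lemma~\ref{lem:excise} with $\mathcal F=\{u_i^*u_j\}$ and $W=\{u_i^*\zeta\}$. Let $U$ be the row $(u_1e,\dots,u_ne)$, and in $M_n(A)$ put
\[N=U^*U+G\otimes(1-e^2)=G\otimes1+[e(u_i^*u_j-G_{ij})e].\]
For small $\delta$ this is invertible. Since $U^*U\le N$, the element $r=UN^{-1}U^*$ is an effect. It lies in $\sum u_iDu_j^*$ because $eAe\subseteq D$, and $r\zeta=0$ because $eu_i^*\zeta=0$. If $\mathbf d$ is the column with $d\in D'$ in place $i$ and zeros elsewhere, then $U^*U\mathbf d=N\mathbf d$. So $rU\mathbf d=U\mathbf d$, and $U\mathbf d=u_id$.
\end{proof}

\begin{lemma}\label{lem:third}
Let $u_1,u_2\in A$ with $u_1\xi,u_2\xi$ linearly independent. For each neighbourhood $D$ there are a neighbourhood $D'\subseteq D$, an effect $c$ and $z\in A$ such that for $i=1,2$ and $d\in D'$,
\[cz=z,\qquad cu_id=0,\qquad z^*u_id=0,\qquad z^*zd=d.\]
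\end{lemma}

\begin{proof}
As $\dim H\ge3$, there is a unit vector $\zeta$ orthogonal to $u_1\xi,u_2\xi$. Take $r$ and $D_1\subseteq D$ from Lemma~\ref{lem:unit}, and put $c=\min(2-2r,1)$ and $c_0=(1-2r)_+$. Then $cu_iD_1=0$, $cc_0=c_0$ and $c_0\zeta=\zeta$. Choose a unitary $s\in A$ with $s\xi=\zeta$ and an effect $d_1\in D_1$ fixing $\xi$. The contraction $t=c_0sd_1$ sends $\xi$ to $\zeta$, so $k=t^*t\in D_1$ is an effect fixing $\xi$. Put $z=t\max(k,\frac12)^{-1/2}$. Then $cz=z$ and $z^*z=\min(2k,1)$. Let $D'$ be the hereditary subalgebra generated by $(2k-1)_+$. For $d\in D'$ we have $z^*zd=d$ and $z^*u_id=z^*cu_id=0$.
\end{proof}

The main step is the following lower bound. Its proof adds to an element in the range of $b$ a correction that the quasi-state does not see, so as to make an angle exactly constant. This is related to the use of isoclinic projections in \cite{Christensen,Ham15} and to the descent argument in \cite{CKM}.

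\begin{lemma}\label{lem:key}
Let $b$ be an effect and $y\in A$ with $by=y$. Suppose $\eta=y\xi$ satisfies $\langle\eta,\xi\rangle=1$ and $\eta\ne\xi$, and let $0<\lambda<1/\|\eta\|$. Then each neighbourhood $D$ contains a neighbourhood $D'$ such that $\rho(b)\ge\lambda^2$ for every quasi-state $\rho$ concentrated on $D'$.
\end{lemma}

\begin{proof}
We construct neighbourhoods $D\supseteq D_1\supseteq\dots\supseteq D_5=D'$.

First apply Lemma~\ref{lem:excise} with $\mathcal F=\{y\}$, $W=\{\eta-\xi\}$ and $\delta=1$ to get $e$ and $D_1$. The element $x=1+e(y-1)e$ is invertible and fixes $\xi$, and $dx=dye$ for $d\in D_1$. Replacing $y$ by $yex^{-1}$ keeps the relations $by=y$ and $y\xi=\eta$, and gives
\begin{equation}\label{eq:dy}
dy=d\qquad(d\in D_1).
\end{equation}
The vectors $\xi,\eta$ are linearly independent. So Lemma~\ref{lem:third}, applied to $1,y$, gives $D_2$, an effect $c$, and $z=cz$ with
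\begin{equation}\label{eq:cz}
cd=cyd=0,\qquad z^*d=z^*yd=0,\qquad z^*zd=d\qquad(d\in D_2).
\end{equation}
Lemma~\ref{lem:unit}, applied to $y$ alone with $\zeta=0$, gives $D_3$ and an effect $b'\in yD_2y^*$ with $b'yd=yd$ for $d\in D_3$. Note that $bb'=b'$ and $cb'=0$, and hence $b'z=0$.

Next apply Lemma~\ref{lem:excise} to $D_3$ with $\mathcal F=\{y^*y\}$ and $\delta=\lambda^{-2}-\|\eta\|^2$ to get $e'\in D_3$ and $D_4$. Then $n=\|\eta\|^2+e'(y^*y-\|\eta\|^2)e'$ satisfies $\lambda^2n\le1$. Put
\[m=(1-\lambda^2n)^{1/2}\in\C1+D_3,\qquad w=\lambda y+zm.\]
Let $d,d'\in D_4$. We have $dnd'=dy^*yd'$ and $md'\in D_3$. So \eqref{eq:dy}, \eqref{eq:cz} and their adjoints give
\[dwd'=\lambda dd',\qquad dw^*wd'=\lambda^2dnd'+dm^2d'=dd'.\]
As $\|\eta\|>1$ we have $\lambda<1$. Set $\mu=(1-\lambda^2)^{1/2}$, $u_1=1$ and $u_2=(w-\lambda)/\mu$. The last display yields
\begin{equation}\label{eq:frame}
du_i^*u_jd'=\delta_{ij}\,dd'
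\end{equation}
for $i,j\le2$. Applying $\omega$ with $d=d'$ an effect fixing $\xi$ shows that $u_1\xi,u_2\xi$ are orthonormal. A second use of Lemma~\ref{lem:third} gives $D_5$ and $u_3\in A$ such that \eqref{eq:frame} holds for all $i,j\le3$ and $d,d'\in D_5$.

Now let $\rho$ be a quasi-state and $h\in D_5$ an effect with $\rho(h)=1$. For a unit vector $\alpha\in\C^3$ put $v_\alpha=\sum_i\alpha_iu_ih^{1/2}$. By \eqref{eq:frame}, $v_\alpha^*v_\beta=\langle\beta,\alpha\rangle h$. So as $\alpha$ runs over an orthonormal basis, the elements $v_\alpha v_\alpha^*$ are pairwise orthogonal effects with sum $\sum_iu_ihu_i^*$. By \eqref{eq:qs} and Gleason's theorem, $\rho(v_\alpha v_\alpha^*)=\langle S\alpha,\alpha\rangle$ for a positive matrix $S$ of trace at most $1$. As $S_{11}=\rho(h)=1$, all other entries of $S$ vanish. Taking $\alpha=(\lambda,\mu,0)$ gives $\rho(whw^*)=\lambda^2$.

Finally, $b'+c$ is an effect with $(b'+c)yh=yh$ and $(b'+c)z=z$, so $(b'+c)whw^*=whw^*$. Also $\rho(c)=0$, since $ch=0$. By \eqref{eq:qs},
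\[\lambda^2\le\rho(b'+c)=\rho(b')\le\rho(b).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:local}
Let $\mathcal F\subseteq A_\sa$ be finite and $\eps>0$. Suppose each $a\in\mathcal F$ either acts as a scalar on $H$ or does not have $\xi$ as an eigenvector. Then there is a neighbourhood $D$ such that $|\rho(a)-\omega(a)|<\eps$ for all $a\in\mathcal F$ and all quasi-states $\rho$ concentrated on $D$.
\end{proposition}

\begin{proof}
Let $a\ge0$ satisfy the hypothesis and let $0<\delta<1$. We show that any neighbourhood can be shrunk so that all quasi-states concentrated on it satisfy
\begin{equation}\label{eq:lower}
\rho(a)+\delta\ge(1-\delta)(\omega(a)-\delta).
\end{equation}
The proposition follows on applying this successively to the elements $\|a\|\pm a$ for $a\in\mathcal F$, with $\delta$ small.

Let $P$ be the spectral measure of $a$ on $H$, and $\nu=\langle P(\cdot)\xi,\xi\rangle$. If $\xi$ is not an eigenvector, $\nu$ is not a point mass. Partitioning the spectrum finely and shrinking the pieces, we find finitely many disjoint compact intervals $\Delta_j$, with left endpoints $t_j\ge0$, such that $0<\nu(\Delta_j)<1$ and $\sum t_j\nu(\Delta_j)>\omega(a)-\delta$. Put $\eta_j=P(\Delta_j)\xi/\nu(\Delta_j)$. If instead $a$ acts as a scalar $t_1$, use the single set $\Delta_1=\{t_1\}$, and let $\eta_1$ be the sum of $\xi$ and a small non-zero vector orthogonal to $\xi$. In both cases
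\[P(\Delta_j)\eta_j=\eta_j\ne\xi,\qquad\langle\eta_j,\xi\rangle=1,\qquad\|\eta_j\|^{-2}>(1-\delta)\nu(\Delta_j).\]

Choose continuous $f_j,g_j:\R\to[0,1]$ with $g_j=1$ on $\Delta_j$ and $f_jg_j=g_j$, such that the $f_j$ have disjoint supports and $f_j$ vanishes below $t_j-\delta$. Choose $s_j\in A$ with $s_j\xi=\eta_j$. Lemma~\ref{lem:key} applies to $b=f_j(a)$ and $y=g_j(a)s_j$. After shrinking once for each $j$, we have $\rho(f_j(a))\ge(1-\delta)\nu(\Delta_j)$ for all $j$. Since $a+\delta\ge\sum t_jf_j(a)$ in $C^*(1,a)$, where $\rho$ is a state, \eqref{eq:lower} follows.
\end{proof}

Call an irreducible representation of $A$ \emph{admissible} if it has dimension at least $3$, or is a character that is non-zero on some abelian ideal.

\begin{proposition}\label{prop:additive}
Suppose the bijection $\varphi:A_\sa\to B_\sa$ preserves functional calculus. Then $\pi\circ\varphi^{-1}$ is a Jordan homomorphism for each admissible representation $\pi$ of $A$.
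\end{proposition}

\begin{proof}
Only additivity is in question. Suppose $\varphi(a_3)=\varphi(a_1)+\varphi(a_2)$, and put $a_0=a_3-a_1-a_2$. We must show $\pi(a_0)=0$.

Consider a state $\omega$ of $A$ with the following property: for each $\eps>0$ there is an effect $h$ of norm one such that every quasi-state $\rho$ with $\rho(h)=1$ has $|\rho(a_i)-\omega(a_i)|\le\eps$ for $i=1,2,3$. As $\varphi(h)$ is positive of norm one, some state $\sigma$ of $B$ has $\sigma(\varphi(h))=1$. Then $\rho=\sigma\circ\varphi$ is a quasi-state with $\rho(h)=1$ and $\rho(a_3)=\rho(a_1)+\rho(a_2)$. Hence $|\omega(a_0)|\le3\eps$ for all $\eps$, and $\omega(a_0)=0$.

Suppose $\pi$ has dimension at least $3$. The unit eigenvectors of a non-scalar self-adjoint operator form a closed nowhere dense subset of the unit sphere, because its eigenspaces are proper, closed and mutually orthogonal. So Proposition~\ref{prop:local} applies to $\{a_1,a_2,a_3\}$ for a dense set of unit vectors $\xi$. For these vectors $\langle\pi(a_0)\xi,\xi\rangle=0$, and so $\pi(a_0)=0$.

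Suppose $\pi$ is a character that is non-zero on an abelian ideal $C_0(\Omega)$, where it is evaluation at a point $p$. Each $a_i$ acts on this ideal as a continuous function with value $\pi(a_i)$ at $p$. Take an effect $h\in C_0(\Omega)$ with $h(p)=1$, supported where all three functions are within $\eps/2$ of their values at $p$. Let $f_i:\R\to[0,1]$ be continuous, equal to $1$ within $\eps/2$ of $\pi(a_i)$, and supported within $\eps$ of $\pi(a_i)$. Then $f_i(a_i)h=h$. So $\rho(h)=1$ implies $\rho(f_i(a_i))=1$, and hence $|\rho(a_i)-\pi(a_i)|\le\eps$. Thus the state $\pi$ has the property above, and $\pi(a_0)=0$.
\end{proof}

We can now prove the first of our results.

\begin{theorem}\label{thm:main}
Suppose $A$ has no non-zero $2$-homogeneous ideal. Then every bijection $\varphi:A_\sa\to B_\sa$ preserving functional calculus extends to a Jordan $*$-isomorphism. Consequently every order-isomorphism $\CC(A)\to\CC(B)$ is implemented by a Jordan $*$-isomorphism, which is unique unless $A\cong\C\oplus\C$.
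\end{theorem}

\begin{proof}
Since $I(A)\cap K(A)=0$, the ideal $I(A)$ embeds in $A/K(A)$ and so is abelian. An element annihilated by all admissible representations lies in $I(A)$ and is annihilated by every character of $I(A)$, so it is zero. By Proposition~\ref{prop:additive}, $\varphi^{-1}$ is a Jordan isomorphism, and hence so is $\varphi$. The rest follows from Theorem~\ref{thm:ham}, as the hypothesis excludes $M_2(\C)$.
\end{proof}

\begin{remark}
An orthoisomorphism between the projection lattices of von Neumann algebras transports spectral resolutions, and so gives a bijection preserving functional calculus. Thus Theorem~\ref{thm:main} contains Dye's theorem, on which the result of \cite{DH} for weakly closed subalgebras rests. It also applies to every prime unital $C^*$-algebra other than $M_2(\C)$, and there Theorem~\ref{thm:tools}(d) shows that the implementing map is a $*$-isomorphism or a $*$-antiisomorphism.
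\end{remark}

For the converse, write $M_2(\C)_\sa=\R1\oplus\R^3$. For $M\in GL_3(\R)$ define $\Theta_M(t)=t$ and
\[\Theta_M(t+v)=t+\frac{\|v\|}{\|Mv\|}\,Mv\qquad(t\in\R,\ 0\ne v\in\R^3).\]
This is a continuous quasi-Jordan automorphism with inverse $\Theta_{M^{-1}}$.

\begin{proposition}\label{prop:converse}
If $A$ has a non-zero $2$-homogeneous ideal, some order-automorphism of $\CC(A)$ is not implemented by a Jordan $*$-automorphism.
\end{proposition}

\begin{proof}
Trivialize the bundle of Proposition~\ref{prop:bundle} over a non-empty open set $V\subseteq X(A)\setminus Y(A)$. Take a non-zero $f\in C_c(V)$ with $f\ge0$, and let $M(x)=\operatorname{diag}(1,1,1+f(x))$. For $a\in A_\sa$ let $k(a)\in T(A)$ be the section equal to $\Theta_{M(x)}(a(x))-a(x)$ on $V$ and to zero elsewhere. Put $\varphi(a)=a+k(a)$. In each irreducible representation, $\varphi$ acts as the identity or as some $\Theta_{M(x)}$. So $\varphi$ is a quasi-Jordan automorphism, whose inverse is obtained from $M(x)^{-1}$ in the same way. It is not additive, since $M(x)$ does not preserve orthogonality of lines when $f(x)>0$.

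If $A\not\cong M_2(\C)$, the uniqueness in Theorem~\ref{thm:ham} finishes the proof. If $A=M_2(\C)$, the non-trivial members of $\CC(A)$ correspond to lines in $\R^3$. Jordan automorphisms preserve orthogonality of these lines, and $\varphi$ does not.
\end{proof}

To treat arbitrary separable algebras we must therefore alter the given quasi-Jordan isomorphism. We do so using the following lemma.

\begin{lemma}\label{lem:straighten}
Let $E,E'$ be Euclidean vector bundles of rank $3$ over a second countable locally compact Hausdorff space $X$. Let $\theta_x$, for $x\in X$, be odd bijections between the unit spheres of $E_x$ and $E'_x$, such that $(x,v)\mapsto\theta_x(v)$ is continuous at each point with $x$ not isolated. Let $Y,Z\subseteq X$ be closed, with $\theta_x$ orthogonal for $x\in Y$, and let $\ell$ be a line subbundle of $E$ over an open set $U\supseteq Z$. Then there is an orthogonal bundle isomorphism $g:E\to E'$ such that $g_x$ extends $\theta_x$ for $x\in Y$, and $g_x$ agrees with $\theta_x$ on the unit vectors of $\ell_x$ for $x\in Z$.
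\end{lemma}

\begin{proof}
We first work over the closed set $X_0$ of non-isolated points, where $\theta$ is a continuous family of odd homeomorphisms. Take a countable locally finite cover of $X_0$ by open sets $V_i$ with orthogonal trivializations of both bundles. Take continuous $f_i:X_0\to[0,1]$ supported in $V_i$ such that the sets $f_i^{-1}(1)$ cover $X_0$. Let $R_t$ be the deformation retraction of Theorem~\ref{thm:top}(a), with $R_0$ the identity. For $i=1,2,\dots$ in turn, deform the current family by $R_{tf_i(x)}$, $0\le t\le1$, in the $i$th trivialization, running this step in the time interval $[1-2^{1-i},1-2^{-i}]$. A fibre map that has become orthogonal never moves again, and locally only finitely many steps have any effect. We obtain a homotopy $\theta^t$ of odd maps, stationary over $Y$, from $\theta^0=\theta$ to an orthogonal family $\theta^1$.

Over $U\cap X_0$, restriction to $\ell_x$ makes the space of orthogonal maps $E_x\to E'_x$ a fibre bundle over the space of linear isometries $\ell_x\to E'_x$. By Theorem~\ref{thm:top}(b), the homotopy $\theta^{1-t}|_\ell$ lifts to orthogonal families $k^t$, stationary over $Y$, with $k^0=\theta^1$. Take a continuous $s:X_0\to[0,1]$ supported in $U$ and equal to $1$ on $Z\cap X_0$. Put $g_x=k_x^{s(x)}$ on $U\cap X_0$ and $g_x=\theta^1_x$ on $X_0\setminus U$. This is as required over $X_0$.

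Extend $g$ to a continuous section of $\operatorname{Hom}(E,E')$ over $X$. It is invertible on an open set containing $X_0$, and there we replace it by the orthogonal factor of its polar decomposition. The remaining points are isolated, and we give $g$ arbitrary orthogonal values at them. Finally, at isolated $x\in Y$ replace $g_x$ by $\theta_x$. At isolated $x\in Z\setminus Y$ follow $g_x$ by a rotation of least angle taking $g_xv$ to $\theta_xv$, where $v\in\ell_x$ is a unit vector. These corrections tend to zero along any sequence converging to a point of $X_0$, because $Y$ and $Z$ are closed, $\theta$ is continuous at the limit, and $g$ is already correct there. So $g$ remains continuous.
\end{proof}

\begin{theorem}\label{thm:separable}
If $A$ and $B$ are separable and $\CC(A)\cong\CC(B)$, then $A$ and $B$ are Jordan $*$-isomorphic.
\end{theorem}

\noindent\textit{Proof.}
Theorem~\ref{thm:ham} gives a quasi-Jordan isomorphism $\varphi:A_\sa\to B_\sa$. Let $\pi$ be an admissible representation of $A$. By Proposition~\ref{prop:additive} and Theorem~\ref{thm:tools}(d), $\pi\circ\varphi^{-1}$ is, possibly after a transposition, an irreducible representation of $B$ of the same dimension. So it vanishes on $T(B)$, and it vanishes on $I(B)$ if $\dim\pi\ge3$. The same holds with $A$ and $B$ exchanged. In particular, $\varphi[I(A)_\sa]=I(B)_\sa$.

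\begin{claim}\label{cl:fibres}
There are a homeomorphism $x\mapsto x'$ of $X(A)$ onto $X(B)$ taking $Y(A)$ onto $Y(B)$, and bijections $\theta_x:(A_x)_\sa\to(B_{x'})_\sa$ preserving functional calculus, with $\varphi(a)(x')=\theta_x(a(x))$. For $x\in Y(A)$, the map $\theta_x$ is a Jordan isomorphism.
\end{claim}

\begin{proof}
By Proposition~\ref{prop:additive}, $\varphi^{-1}$ is additive modulo $I(A)$. So for $x\in Y(A)$ the map $b\mapsto\varphi^{-1}(b)(x)$ is a Jordan homomorphism onto $A_x$ vanishing on $I(B)$. By Theorem~\ref{thm:tools}(d) its kernel determines a point $x'\in Y(B)$. We let $\theta_x$ be the inverse of the induced map.

Now let $x$ lie in $V=X(A)\setminus Y(A)$. The centre $C_0(V)$ of $T(A)$ is central in $A$. So for real $f\in C_0(V)$, the element $\varphi(f)$ is central in $B$ and $\varphi(fa)=\varphi(f)\varphi(a)$. Define a $C^*$-seminorm on $B$ by
\[\|b\|_x=\inf\{\|\varphi(f)b\|:f\in C_0(V),\ 0\le f\le1,\ f(x)=1\}.\]
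As $\varphi$ preserves norms, $\|\varphi(a)\|_x=\|a(x)\|$. In particular $x\mapsto\|b\|_x$ is continuous for each $b\in B_\sa$. We show that for $a_0,a_1\in A_\sa$,
\begin{equation}\label{eq:fibre}
a_0(x)=a_1(x)\iff\|\varphi(a_0)-\varphi(a_1)\|_x=0.
\end{equation}

If $x$ is isolated, multiply by its characteristic function. Otherwise choose $x_n\to x$ and effects $f_n\in C_c(V)$ equal to $1$ near $x_n$, whose supports are disjoint and converge to $x$. If $a_0(x)=a_1(x)$, the series $c=a_0+\sum_nf_{2n}(a_1-a_0)$ converges, since its terms are orthogonal and tend to zero. For real $f$ supported close to $x_n$, we have $fc=fa_0$ if $n$ is odd and $fc=fa_1$ if $n$ is even. Hence $\|\varphi(c)-\varphi(a_0)\|_{x_n}=0$ for odd $n$, and $\|\varphi(c)-\varphi(a_1)\|_{x_n}=0$ for even $n$. Continuity gives the right side of \eqref{eq:fibre}.

Conversely, assume the right side. Then $\varphi(f_n)(\varphi(a_1)-\varphi(a_0))\to0$, since each $f$ in the definition of $\|\cdot\|_x$ has $f_n\le2f$ for large $n$. So there is $c\in A_\sa$ with
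\[\varphi(c)=\varphi(a_0)+\sum_n\varphi(f_{2n})(\varphi(a_1)-\varphi(a_0)).\]
Multiplying by $\varphi(f)$ as before shows that $c(x_n)$ is $a_0(x_n)$ for odd $n$ and $a_1(x_n)$ for even $n$. Thus $a_0(x)=a_1(x)$.

By \eqref{eq:fibre}, $\varphi$ induces a bijection $\theta_x$ preserving functional calculus from $(A_x)_\sa$ to the self-adjoint part of $B/\ker\|\cdot\|_x$. This quotient has infinitely many projections, and its self-adjoint elements have at most two spectral values, so it is $M_2(\C)$. It defines $x'\in X(B)$. We have $x'\notin Y(B)$, since $\varphi(f)\in I(B)$ is non-zero at $x'$ when $f(x)=1$.

In both cases $x'$ is characterized by the condition that $a(x)=0$ exactly when $\varphi(a)(x')=0$. So the same construction for $\varphi^{-1}$ gives the inverse of $x\mapsto x'$. Both maps are continuous, as the closed sets are the intersections of zero sets of self-adjoint elements.
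\end{proof}

From now on we identify $x$ with $x'$, and write $X$ and $Y$ for the two spaces.

\begin{claim}\label{cl:mix}
Let $x_n\in X$ be distinct, $a\in A_\sa$ and $m_n\in(A_{x_n})_\sa$. If $\|m_n-a(x_n)\|\to0$, then $\|\theta_{x_n}(m_n)-\varphi(a)(x_n)\|\to0$.
\end{claim}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that the latter norms are at least some $\delta>0$, that the former are summable, and that each $x_n$ has an open neighbourhood containing no other term. Since $B$ is separable, we may also assume that $\|b(x_n)\|$ converges for every $b\in B$. Summing sections supported in these neighbourhoods, Proposition~\ref{prop:bundle} gives $k\in A_\sa$ with $k(x_n)=m_n-a(x_n)$ for even $n$ and $k(x_n)=0$ for odd $n$. Then $b=\varphi(a+k)-\varphi(a)$ has $\|b(x_n)\|\ge\delta$ for even $n$ and $b(x_n)=0$ for odd $n$, a contradiction.
\end{proof}

\begin{claim}\label{cl:cont}
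The map $(x,m)\mapsto\theta_x(m)$ is continuous at each point with $x$ not isolated.
\end{claim}

\begin{proof}
Work in trivializations near $x$, and let $(x_n,m_n)\to(x,m)$. By passing to subsequences, it is enough to treat the cases where the $x_n$ are distinct or are all equal to $x$. In the first case, choose $a\in A_\sa$ with $a(x)=m$ and apply Claim~\ref{cl:mix}. In the second, choose $a_n\in A_\sa$ with $a_n(x)=m_n$. Choose distinct $y_n\to x$ such that $a_n(y_n)$ is within $1/n$ of $m_n$ and $\varphi(a_n)(y_n)$ is within $1/n$ of $\theta_x(m_n)$. Now apply the first case to $(y_n,a_n(y_n))$.
\end{proof}

Let $E,E'$ be the bundles of trace-zero self-adjoint elements for $A,B$. For $a\in A_\sa$ write $a(x)=t_a(x)+v_a(x)$ with $t_a(x)\in\R$ and $v_a(x)\in E_x$.

\begin{claim}\label{cl:line}
There are a closed set $Z\subseteq X$ and a line subbundle $\ell$ of $E$ over an open set $U\supseteq Z$ with the following property. For $a\in A_\sa$, let $w_a(x)$ be the orthogonal projection of $v_a(x)$ on $\ell_x$ if $x\in Z$, and $0$ otherwise. Then $v_a-w_a$ vanishes at infinity.
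\end{claim}

\begin{proof}
Let $(a_j)$ be dense in the unit ball of $A_\sa$. The quadratic form $Q_x(u)=\sum_j2^{-j}\langle v_{a_j}(x),u\rangle^2$ on $E_x$ is positive definite and depends continuously on $x$. Let $\lambda_1\ge\lambda_2\ge\lambda_3>0$ be its eigenvalues. For $v,w\in E_x$ we have $\|vw-wv\|=2\|v\wedge w\|$, so the Cauchy--Binet formula gives
\[\lambda_2^2\le\sum_{i<j}\lambda_i\lambda_j=\frac14\sum_{j<k}2^{-j-k}\|(a_ja_k-a_ka_j)(x)\|^2.\]
Commutators lie in $K(A)$, so $\lambda_2$ vanishes at infinity. Put $U=\{\lambda_1>\lambda_2\}$ and $Z=\{\lambda_1\ge2\lambda_2\}$, and let $\ell$ be the eigenspace for $\lambda_1$. A unit vector $u$ has $Q_x(u)\le2\lambda_2(x)$ if $x\notin Z$, or if $x\in Z$ and $u\perp\ell_x$. Hence $\|v_{a_j}-w_{a_j}\|^2\le2^{j+1}\lambda_2$ at every point. This proves the claim for each $a_j$. It follows for all $a$, since $v_a-w_a$ is linear in $a$ and bounded by $\|a\|$.
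\end{proof}

Since $\theta_x$ preserves functional calculus, it restricts to an odd bijection of unit spheres, and $\theta_x(t+rv)=t+r\theta_x(v)$ for real $t,r$ and unit $v\in E_x$. By Claims~\ref{cl:fibres}, \ref{cl:cont} and \ref{cl:line}, Lemma~\ref{lem:straighten} applies. Extend the resulting maps $g_x$ to Jordan isomorphisms $A_x\to B_x$.

For $a\in A_\sa$ consider the continuous section
\[k(a)(x)=g_x(a(x))-\varphi(a)(x).\]
It vanishes on $Y$. The maps $g_x$ and $\theta_x$ agree on $m(x)=t_a(x)+w_a(x)$, so
\[\|k(a)(x)\|\le\|a(x)-m(x)\|+\|\theta_x(m(x))-\varphi(a)(x)\|.\]
By Claims~\ref{cl:line} and \ref{cl:mix}, this tends to zero along each sequence of distinct points tending to infinity. As $X$ is $\sigma$-compact, $k(a)$ vanishes at infinity. So we may regard $k(a)$ as an element of $T(B)$, and $g^{-1}k(a)$ as an element of $T(A)$. Define $F:A_\sa\to B_\sa$ and $F':B_\sa\to A_\sa$ by
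\[F(a)=\varphi(a)+k(a),\qquad F'(\varphi(a))=a-g^{-1}k(a).\]

The admissible and the $2$-dimensional irreducible representations together separate the points of a $C^*$-algebra, because the common kernel of the irreducible representations of dimension at least $2$ is an abelian ideal. At $x\in X$, the maps $F$ and $F'$ act as $g_x$ and $g_x^{-1}$. For an admissible representation $\pi$ of $B$, we have $\pi\circ F=\pi\circ\varphi$, which is a Jordan homomorphism vanishing on $T(A)$. Thus $F$ is a Jordan homomorphism. Moreover $F'(b)-\varphi^{-1}(b)\in T(A)$ gives $\pi(FF'(b))=\pi(b)$ for these $\pi$, so $FF'$ is the identity. In the same way $F'F$ is the identity. This proves Theorem~\ref{thm:separable}. \qed
\medskip

We end by showing that separability is needed. The algebras used are a variant of a construction of Akemann and Doner \cite{AD}.

\begin{proposition}\label{prop:example}
There are non-separable unital $C^*$-algebras $A(t)$, for $0<t<1$, such that the posets $\CC(A(t))$ are all isomorphic, but no two of the algebras are Jordan $*$-isomorphic.
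\end{proposition}

\begin{proof}
Let $\Gamma=\mathbb N\times\R$. By a \emph{line} we mean a row $\{n\}\times\R$ or a column $\mathbb N\times\{r\}$. Choose rank-one projections $p,q\in M_2(\C)$ with $\|pqp\|=t$. For a line $L$ let $p_L\in\ell^\infty(\Gamma,M_2(\C))$ vanish off $L$, and on $L$ have the value $p$ if $L$ is a row and $q$ if $L$ is a column. Let $A(t)$ be generated by $1$, the projections $p_L$, and the ideal $J=c_0(\Gamma,M_2(\C))$. Distinct lines meet in at most one point. So $A(t)/J$ is the unitization of $c_0$ of the set of lines, its minimal projections are the images of the $p_L$, and $K(A(t))=J$.

Let $A(t')$ be built likewise from $p',q'$, with generators $p'_L$. The unit vectors $2p-1,2q-1\in\R^3$ are linearly independent, as are $2p'-1,2q'-1$. So some $\Theta_M$ takes $p,q$ to $p',q'$. Applied pointwise, $\Theta_M$ is a quasi-Jordan automorphism of $\ell^\infty(\Gamma,M_2(\C))$. It is a homeomorphism, as $\Theta_M$ and its inverse are uniformly continuous on bounded sets. The self-adjoint functions that agree off a finite set with a finite real combination of $1$ and the $p_L$ are dense in $A(t)_\sa$, and are carried onto the corresponding subset of $A(t')_\sa$. So we obtain a quasi-Jordan isomorphism, and $\CC(A(t))\cong\CC(A(t'))$.

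Suppose $F:A(t)\to A(t')$ is a Jordan $*$-isomorphism. Composition with $F$ is a bijection on characters, so $F[J]=J$, and $F$ matches the minimal projections of the quotients. Thus there is a permutation $\tau$ of the lines such that the projections $e_L=F(p_{\tau(L)})$ satisfy $e_L-p'_L\in J$. For $L\ne L'$,
\[\|e_Le_{L'}e_L\|=\|p_{\tau(L)}p_{\tau(L')}p_{\tau(L)}\|\le t.\]
Given $\eps>0$, let $S_L$ be the finite set of $\gamma\in\Gamma$ with $\|e_L(\gamma)-p'_L(\gamma)\|\ge\eps$. The union of the $S_L$ over all rows is countable, so some column $L'$ misses it. Choose $\gamma\in L'\setminus S_{L'}$, and let $L$ be the row through $\gamma$. Evaluating at $\gamma$ gives $t'=\|p'q'p'\|\le t+3\eps$. So $t'\le t$, and by symmetry $t'=t$.
\end{proof}

Part (1) of the theorem in the introduction is Theorem~\ref{thm:main} together with Proposition~\ref{prop:converse}. The non-trivial direction of part (2) is Theorem~\ref{thm:separable}, and part (3) is Proposition~\ref{prop:example}.

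\section{Conclusions}

Two questions are left open by our arguments. The first concerns separability. Theorem~\ref{thm:separable} assumes it of both algebras, and we have not determined whether separability of $A$ can be read from $\CC(A)$ when $T(A)\ne0$. It would also be useful to know which non-separable algebras with $T(A)\ne0$ are determined by their posets.

The second concerns maps that are not bijective. Hamhalter \cite{Ham15} showed that on an $AW^*$-algebra without type $I_2$ summand, normal quasi-Jordan homomorphisms are linear. Our proof of Proposition~\ref{prop:additive} uses surjectivity to write $\varphi(a_1)+\varphi(a_2)$ as a value of $\varphi$. One may ask whether every quasi-Jordan homomorphism is linear when all irreducible representations of its domain have dimension at least $3$.

\begin{thebibliography}{99}

\bibitem{Aarnes} J.~F. Aarnes, \emph{Quasi-states and quasi-measures}, Adv. Math. 86 (1991), 41--67.

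\bibitem{AAP} C.~A. Akemann, J. Anderson and G.~K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986), 1239--1260.

\bibitem{AD} C.~A. Akemann and J. Doner, \emph{A nonseparable $C^*$-algebra with only separable abelian $C^*$-subalgebras}, Bull. London Math. Soc. 11 (1979), 279--284.

\bibitem{BW} L.~J. Bunce and J.~D.~M. Wright, \emph{On Dye's theorem for Jordan operator algebras}, Expo. Math. 11 (1993), 91--95.

\bibitem{Christensen} E. Christensen, \emph{Measures on projections and physical states}, Comm. Math. Phys. 86 (1982), 529--538.

\bibitem{CKM} R. Cooke, M. Keane and W. Moran, \emph{An elementary proof of Gleason's theorem}, Math. Proc. Cambridge Philos. Soc. 98 (1985), 117--128.

\bibitem{DN} C. Ding and C.-K. Ng, \emph{Ortho-sets and Gelfand spectra}, arXiv:2106.01697.

\bibitem{Dobbins} M.~G. Dobbins, \emph{A strong equivariant deformation retraction from the homeomorphism group of the projective plane to the special orthogonal group}, arXiv:2108.02134.

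\bibitem{DH} A. D\"oring and J. Harding, \emph{Abelian subalgebras and the Jordan structure of a von Neumann algebra}, Houston J. Math. 42 (2016), no.~2; arXiv:1009.4945.

\bibitem{Dye} H.~A. Dye, \emph{On the geometry of projections in certain operator algebras}, Ann. of Math. 61 (1955), 73--89.

\bibitem{Fell} J.~M.~G. Fell, \emph{The structure of algebras of operator fields}, Acta Math. 106 (1961), 233--280.

\bibitem{Gleason} A.~M. Gleason, \emph{Measures on the closed subspaces of a Hilbert space}, J. Math. Mech. 6 (1957), 885--893.

\bibitem{Ham11} J. Hamhalter, \emph{Isomorphisms of ordered structures of abelian $C^*$-subalgebras of $C^*$-algebras}, J. Math. Anal. Appl. 383 (2011), 391--399.

\bibitem{Ham15} J. Hamhalter, \emph{Dye's theorem and Gleason's theorem for $AW^*$-algebras}, J. Math. Anal. Appl. 422 (2015), 1103--1115.

\bibitem{Hamstrom} M.-E. Hamstrom, \emph{Homotopy properties of the space of homeomorphisms on $P^2$ and the Klein bottle}, Trans. Amer. Math. Soc. 120 (1965), 37--45.

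\bibitem{Herstein} I.~N. Herstein, \emph{Jordan homomorphisms}, Trans. Amer. Math. Soc. 81 (1956), 331--341.

\bibitem{Heunen} C. Heunen, \emph{The many classical faces of quantum structures}, arXiv:1412.2177.

\bibitem{Hurewicz} W. Hurewicz, \emph{On the concept of fiber space}, Proc. Nat. Acad. Sci. U.S.A. 41 (1955), 956--961.

\bibitem{KR} R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras I, II}, Academic Press, 1983, 1986.

\bibitem{LL} K. Landsman and B. Lindenhovius, \emph{Symmetries in exact Bohrification}, arXiv:1806.04648.

\bibitem{Lind} B. Lindenhovius, \emph{Classifying finite-dimensional $C^*$-algebras by posets of their commutative $C^*$-subalgebras}, arXiv:1501.03030.

\bibitem{Mendivil} F. Mendivil, \emph{Function algebras and the lattice of compactifications}, Proc. Amer. Math. Soc. 127 (1999), 1863--1871.

\bibitem{Pedersen} G.~K. Pedersen, \emph{$C^*$-Algebras and their Automorphism Groups}, Academic Press, 1979.

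\end{thebibliography}

\end{document}
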